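# Monotonic determinacy for recursive queries and views: the remaining cases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benedikt, Kikot, Ostropolski-Nalewaja and Romero studied when monotonic determinacy is decidable, and when it implies Datalog rewritability, for queries and views in fragments of Datalog. We settle the cases they left open. Monotonic determinacy is undecidable for frontier-guarded Datalog queries, even over a fixed set of conjunctive views. For Monadic Datalog queries over conjunctive and frontier-guarded views it is 2ExpTime-complete. A frontier-guarded query that is monotonically determined over such views need not have a rewriting in Datalog, or even in infinitary counting logic. The same holds for Monadic Datalog queries over unions of conjunctive queries. Finally, a frontier-guarded query that is monotonically determined over arbitrary Datalog views can be answered from them in coNP, and this is optimal.

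## 1 Introduction

A set of views $\mathbf V$ gives a user partial access to a database. A query $Q$ is *monotonically determined* over $\mathbf V$ if its answer is a monotone function of what the user sees. Two questions arise for each choice of query language and view language. Is this property decidable? When it holds, in what language can the function be written?

For conjunctive queries (CQs) and CQ views the problem is NP-complete, and the function is a CQ [14, 16]. For recursive queries the following is known.

- For regular path queries and views, the problem is decidable [7] and Datalog rewritings exist [12].
- For Datalog queries over CQ views, the problem is undecidable, but Datalog rewritings exist [11].
- If both query and views are in frontier-guarded Datalog (FGDL), the problem is 2ExpTime-complete and Datalog rewritings exist [5].
- For Monadic Datalog (MDL) queries over a mixture of FGDL and CQ views, the problem is 2ExpTime-hard and in 3ExpTime, and Datalog rewritings exist [5].
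- For MDL queries over unions of CQs (UCQs), the problem is undecidable and Datalog rewritings need not exist [5].

The last three results are due to Benedikt, Kikot, Ostropolski-Nalewaja and Romero, whose paper is our starting point. They leave open decidability for FGDL queries over CQ views, and Datalog rewritability for FGDL and Datalog queries over FGDL and CQ views together. The later account in [4] still lists the first problem as open, and still gives the 3ExpTime bound. The conclusion of [5] asks two more questions. Does stratified Datalog suffice for MDL queries over UCQ views? How hard is it to answer an FGDL query from Datalog views?

**Example 1.** The following FGDL query asks for a path whose nodes have a common neighbour, the *hub*:

$$
\begin{aligned}
F(x,c)&\leftarrow \mathrm{First}(x),\ A(x,c)\\
F(y,c)&\leftarrow F(x,c),\ \mathrm{Succ}(x,y),\ A(y,c)\\
\mathrm{Goal}&\leftarrow F(x,c),\ \mathrm{Last}(x).
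\end{aligned}
$$

On such a path, the view $\exists c\,A(x,c)\wedge A(y,c)$ returns all pairs of nodes. So view images have unbounded treewidth, and the positive methods of [5] do not apply. Another instance can supply a separate witness for each pair, and these witnesses form a grid. This does not yet give undecidability: that instance has lost the hub, while a view exposing $A$ would collapse the grid.

**Our results.** We show that monotonic determinacy is

- 2ExpTime-complete for MDL queries over FGDL and CQ views (Theorem 1);
- undecidable for linear FGDL queries over one fixed set of CQ views (Theorem 2).

We then consider MDL queries over UCQ views, and FGDL queries over FGDL and CQ views. In both settings, monotonic determinacy does not imply rewritability in the infinitary counting logic $C^\omega_{\infty\omega}$ (Theorem 3). This excludes Datalog, stratified Datalog and fixpoint logic with counting. In both, answering the query from the views can be as hard as separating any given disjoint pair of NP sets (Theorem 4). Finally, FGDL queries that are monotonically determined over Datalog views can be answered from them in coNP, and this can be coNP-hard already for MDL queries (Theorem 5).

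The tables show the resulting classification. Bold entries are new, and the others are from [5, 11].

| Query \ Views | CQ | FGDL | FGDL + CQ | UCQ, Datalog |
|---|---|---|---|---|
| MDL | **2ExpTime-c.** | 2ExpTime-c. | **2ExpTime-c.** | undecidable |
| FGDL | **undecidable** | 2ExpTime-c. | **undecidable** | undecidable |
| Datalog | undecidable | undecidable | undecidable | undecidable |

*Table 1: Deciding monotonic determinacy.*

| Query \ Views | CQ | FGDL | FGDL + CQ | UCQ, Datalog |
|---|---|---|---|---|
| MDL | yes | yes | yes | no, **not even in** $C^\omega_{\infty\omega}$ |
| FGDL, Datalog | yes | yes | **no, not even in** $C^\omega_{\infty\omega}$ | no, **not even in** $C^\omega_{\infty\omega}$ |

*Table 2: Does monotonic determinacy imply a Datalog rewriting?*

**Techniques.** The upper bound combines the locality argument of [5] with two-way automata, whose use for Datalog goes back to [8]. We save an exponential because our two-way automata have size polynomial in the treewidth.

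Generating grids through views, and checking them with part of the query, is also an idea from [5]. The new ingredient for undecidability is to use three groups of views that expose different kinds of elements. This lets the hub and the grid survive separately.

For non-rewritability we make a view image conceal either a solution or a refutation of a constraint system, in the spirit of canonical NP pairs [19]. We then apply the standard parity construction [2, 6].

**Organization.** Section 2 fixes definitions, and Section 3 develops the automata. Section 4 proves the 2ExpTime bound, and Section 5 proves undecidability. Section 6 treats rewritings and separators. Section 7 concludes.

## 2 Preliminaries

We write $[n]$ for $\{1,\dots,n\}$. An *instance* is a set of facts. A *tree decomposition* of an instance assigns a *bag* of elements to each node of a tree, so that every fact lies in a bag and the nodes containing any given element are connected. Its *width* is the maximal size of a bag.

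**Datalog.** Rules contain no constants, and every head variable occurs in the body. Datalog queries are preserved under homomorphisms. A program is

- *monadic* if its intensional predicates have arity at most one;
- *frontier-guarded* if the head variables of each rule occur together in one extensional body atom;
- *linear* if each body has at most one intensional atom.

As in [5], MDL programs count as FGDL programs. A fact derived by an FGDL program either has at most one element or has all its elements in one extensional fact. It therefore lies in a bag of every tree decomposition.

A CQ used as an atom in a rule or formula abbreviates its body, with fresh existential variables. The query $Q$ is always Boolean.

**Views, determinacy, and separators.** The *view image* $\mathbf V(I)$ interprets each view symbol by the output of its definition on $I$. A view is *atomic* if it copies a base relation. A *counterexample* for $Q$ and $\mathbf V$ is a pair $(I,I')$ with
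$$\mathbf V(I)\subseteq\mathbf V(I'),\qquad I\models Q,\qquad I'\not\models Q.$$
The query is *monotonically determined* over $\mathbf V$ if there is no counterexample. It does not matter whether infinite instances are allowed [5].

For finite $I$, call $\mathbf V(I)$ a *yes-image* if $I\models Q$ and a *no-image* otherwise. A *separator* is a Boolean function on finite view instances that is true on yes-images and false on no-images. A *rewriting* in a language is a separator definable in it. The complexity of a separator is measured with $Q$ and $\mathbf V$ fixed.

## 3 Unfoldings and automata

**Unfoldings.** A *derivation* of a fact in $I$ is a finite tree labelled by ground instances of rules. The fact is the head at the root. Every extensional body fact belongs to $I$, and every intensional body fact is the head of a child.

To *unfold* a derivation, give each node its own copy of the elements in its label. Identify the copies of $a$ at a node and at a child whenever $a$ occurs in the head of the child. The *unfolding* consists of the copies of the extensional facts. Three properties are immediate:

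- the copy of the root fact is derivable in the unfolding;
- the nodes, with their sets of copies, form a tree decomposition;
- sending copies to their originals is a homomorphism to $I$, injective on every bag.

**Tree codes.** Let $K\ge2$. A *code* of width $K$ is a finite binary tree. Each node is labelled by at most $K$ *names* from $[2K]$ and a set of facts over these names. A name present at two adjacent nodes denotes the same element at both. A code thus describes an instance with a tree decomposition. Every finite decomposition of width $K$ has a code with the same bags, some of them repeated.

Two-way alternating parity automata are closed under Boolean operations with linear blow-up, and can branch over all nodes of the input. We use the following result. It is stated in [20] for infinite trees, and applies to finite trees by padding.

**Fact 1** [20]**.** *A two-way alternating parity automaton with $m$ states and a bounded number of priorities has an equivalent nondeterministic tree automaton (NTA) with $2^{m^{O(1)}}$ states. The NTA is computable in time polynomial in this number and the size of the given automaton.*

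**Evaluating programs on codes.** A fact is *locally derivable* in a code if it has a derivation in which each intensional fact lies in some bag. For FGDL programs this is the same as being derivable. For a CQ, regarded as a one-rule program, the locally derivable answers are the answers that lie in a bag.

**Lemma 1.** *For a Datalog program of size $N$, there is a two-way alternating automaton with $K^{O(N)}$ states that, started at a node with an intensional fact over the names of that node, accepts exactly when the fact is locally derivable.*

*Proof.* We describe the automaton as a game between Prover and Refuter. A state is a pair $(S,\nu)$, where $S$ is a single atom or a subset of a rule body, and $\nu$ is a partial map from its variables to names. At node $v$, Prover claims that $\nu$ extends to a match of $S$ into extensional and locally derivable facts. She may do one of the following.

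1. Assign a name present at $v$ to an unassigned variable.
2. Split $S$ into two parts whose shared variables are all assigned. Refuter chooses a part, and $\nu$ is restricted to it.
3. Move to a neighbour at which all names in the range of $\nu$ are present.
4. If $S$ is one fully assigned extensional atom, win if it is recorded at $v$.
5. If $S$ is one fully assigned intensional atom, choose a rule whose head can be instantiated to it. Play continues with the body and that assignment of the head variables.

Prover loses infinite plays. Induction on a winning strategy shows that her claim is true whenever she wins.

For the converse we use induction on the height of derivations. Fix a match of $S$. Give each atom a *target* node, which records its image if the atom is extensional and contains its image otherwise.

At $v$, Prover assigns all variables whose values are in the bag of $v$. She splits off each atom with target $v$, and groups the other atoms by the neighbour in whose direction their target lies. A value shared by two groups lies in the bag of $v$, so these splits are legal. An assigned value of a group also lies in the bag of the corresponding neighbour, so she can move there. The distances to the targets decrease until step 4 or 5 applies. ∎

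**Lemma 2.** *For a CQ of size $N$, there is an NTA with $K^{O(N)}$ states accepting exactly the codes in which some answer lies in no bag.*

*Proof.* The automaton guesses a match. For each variable, the state gives the name of its value if that value is in the current bag, and otherwise says whether it occurs below. The state also lists the atoms witnessed in the current subtree.

The transitions check that each variable occupies a nonempty connected set of nodes under one name. All atoms must be witnessed by the time the root is reached. States in which all answer variables have names are forbidden. ∎

## 4 Decidability

**Theorem 1.** *Monotonic determinacy is 2ExpTime-complete for MDL queries over collections of FGDL and CQ views.*

Hardness holds already for atomic views [5], by reduction from MDL containment [3].

For the upper bound we first normalize the CQ views as in [5]. A CQ is the product of its projections onto the answer variables of its connected components, and these projections are all empty or all nonempty. Replacing the view by the projections therefore leaves the condition $\mathbf V(I)\subseteq\mathbf V(I')$ unchanged. So we may assume that the answer variables of each CQ view lie in one component.

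Let $N\ge2$ be the size of the resulting input, and put
$$\rho=2N^2,\qquad K=N(N+1)^{\rho+1}.$$

**Lemma 3.** *If there is a counterexample, there is a finite one $(D,D')$ such that $D\cup D'$ has a tree decomposition of width at most $K$ in which every fact of $\mathbf V(D)$ lies in a bag.*

*Proof.* Let $(I,I')$ be a counterexample. Choose a derivation of $Q$ in $I$ in which no head repeats along a branch. Let $D$ be its unfolding, with homomorphism $h:D\to I$.

Consider the nodes containing an element $d$. All except the topmost have a head of the form $P(h(d))$, because $Q$ is monadic. They are therefore at most $N$ levels below the topmost one, and at distance at most $2N$ from each other.

Enlarge each bag by adding all bags within distance $\rho$. This gives a tree decomposition of width at most $K$. Every answer to a CQ view lies in an enlarged bag. Indeed, its elements are reached from a fixed fact by chains of at most $N$ overlapping facts, and overlapping facts lie at nodes at distance at most $2N$. Every answer to an FGDL view already lies in an original bag.

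For each fact $V(\bar d)$ of $\mathbf V(D)$, we have $V(h\bar d)\in\mathbf V(I)\subseteq\mathbf V(I')$. Form a witness for $V(\bar d)$ as follows.

- If $V$ is a CQ, take its body, with $\bar d$ for the answer variables and fresh elements for the others.
- If $V$ is in FGDL, unfold a derivation of $V(h\bar d)$ in $I'$. Rename the root copy of $h\bar d$ to $\bar d$, and keep all other elements fresh. This is possible because $h$ is injective on the original bag containing $\bar d$.

Let $D'$ be the union of these witnesses. Then $\mathbf V(D)\subseteq\mathbf V(D')$. The map $h$ extends to a homomorphism $D'\to I'$, so $D'\not\models Q$. Each witness has a decomposition of width at most $N$ with $\bar d$ at the root, which we attach to a bag containing $\bar d$. ∎

*Proof of Theorem 1.* Use codes of width $K$ over two copies of the base schema, so that a code describes a pair $(D,D')$. Consider three conditions:

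1. $D\models Q$ and $D'\not\models Q$.
2. At every node, each view fact over its names that is locally derivable in $D$ is locally derivable in $D'$.
3. Every answer to a CQ view on $D$ lies in a bag.

A code satisfying them describes a counterexample. By Lemma 3, such a code exists whenever a counterexample does.

By Lemma 1, conditions 1 and 2 are checked by a two-way alternating automaton with $K^{O(N)}=2^{N^{O(1)}}$ states. Fact 1 converts it to a doubly exponential NTA. Condition 3 is checked by complementing the automata of Lemma 2 with the subset construction, again at doubly exponential cost. The alphabet has size $2^{K^{O(N)}}$. We can therefore build the product and test it for emptiness in doubly exponential time. ∎

## 5 Undecidability of monotonic determinacy

The proof of Lemma 3 depends on elements staying in the derivation only for a short time. We now show that one binary intensional predicate is enough to destroy decidability.

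**Theorem 2.** *There is a fixed set $\mathbf V$ of CQ views, over a schema of unary and binary relations, such that it is undecidable whether a given linear FGDL query is monotonically determined over $\mathbf V$. This holds for queries with just one non-monadic intensional predicate, which is binary.*

**Walkers.** A *walker* is a nondeterministic finite automaton whose configurations on input $n$ are triples $(s,i,j)$, with $s$ a state and $i,j\in[n]$. Each transition is labelled by a move or a test. The four *moves* change one coordinate by $\pm1$ within $[n]$. The four *tests* are $i=1$, $j=1$, $i=n$ and $j=n$. The walker *accepts* $n$ if it has a run from $(s_0,1,1)$ to $(s_f,1,1)$, where $s_0$ and $s_f$ are distinguished states.

**Lemma 4.** *It is undecidable whether a walker accepts every $n\ge1$.*

*Proof.* Halting from zero counters is undecidable for deterministic two-counter machines [15]. We may assume that a non-halting machine has unbounded counters: add a counter for the number of steps, and return to two counters by Minsky's encoding $2^a3^b5^c$.

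The walker simulates the machine, with position $(i,j)$ representing the counter values $(i-1,j-1)$. Whenever $i=n$ or $j=n$, it may also switch to a new state $s_f$, in which it moves freely. It accepts $n$ exactly when some counter reaches $n-1$. So it accepts all $n$ exactly when the machine does not halt. ∎

**The query.** The schema has unary relations $\mathrm{Src},Z,\mathrm{End}$ and binary relations $G,\mathrm{In},\mathrm{Out},A,B,C$. Define the CQs

$$
\begin{aligned}
\mathrm{Link}(t,x)&:=\exists u\ G(t,u)\wedge \mathrm{In}(u,x)\\
\mathrm{Succ}(x,x')&:=\exists u\ \mathrm{Out}(x,u)\wedge \mathrm{In}(u,x')\\
\mathrm{First}(x)&:=\exists t\ \mathrm{Link}(t,x)\\
\mathrm{Last}(x)&:=\exists u\ \mathrm{Out}(x,u)\wedge \mathrm{End}(u)\\
\mathrm{Spoke}(x,c)&:=\exists p\ A(x,p)\wedge B(p,c)\wedge C(c,x)\\
\mathrm{Cell}(p,x,y)&:=\exists c\ A(x,p)\wedge B(p,c)\wedge C(c,y)\\
\mathrm{Port}(t,p)&:=\exists x\ \mathrm{Link}(t,x)\wedge \mathrm{Cell}(p,x,x).
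\end{aligned}
$$

We think of $\mathrm{Cell}(p,x,y)$ as saying that $p$ is a grid point with coordinates $(x,y)$. The move that increments the first coordinate is represented by
$$\alpha(p,p'):=\exists x\,x'\,y\ \ \mathrm{Cell}(p,x,y)\wedge\mathrm{Succ}(x,x')\wedge\mathrm{Cell}(p',x',y).$$
The other three moves are symmetric. A test is represented by a CQ $\beta(p):=\exists x\,y\ \mathrm{Cell}(p,x,y)\wedge\lambda$, where $\lambda$ is $\mathrm{First}(x)$, $\mathrm{First}(y)$, $\mathrm{Last}(x)$ or $\mathrm{Last}(y)$.

Given a walker, let $Q$ have the following rules. There is one rule (3) for each move transition $(s,\alpha,s')$, and one rule (4) for each test transition $(s,\beta,s')$.

$$
\begin{array}{lrcl}
(1)& W(t)&\leftarrow& \mathrm{Src}(t)\\
(2)& P_{s_0}(p)&\leftarrow& W(t),\ \mathrm{Port}(t,p)\\
(3)& P_{s'}(p')&\leftarrow& P_s(p),\ \alpha(p,p')\\
(4)& P_{s'}(p)&\leftarrow& P_s(p),\ \beta(p)\\
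(5)& W(t)&\leftarrow& P_{s_f}(p),\ \mathrm{Port}(t,p)\\
(6)& F(x,c)&\leftarrow& W(t),\ Z(t),\ \mathrm{Link}(t,x),\ \mathrm{Spoke}(x,c)\\
(7)& F(x',c)&\leftarrow& F(x,c),\ \mathrm{Succ}(x,x'),\ \mathrm{Spoke}(x',c)\\
(8)& \mathrm{Goal}&\leftarrow& F(x,c),\ \mathrm{Last}(x)
\end{array}
$$

The program is linear. It is frontier-guarded, since the $C$-atom of $\mathrm{Spoke}$ guards the heads of (6) and (7). Rules (1)–(5) propagate $W$ along accepting walks. Rules (6)–(8) look for a path with a hub, attached to an element that satisfies both $W$ and $Z$.

**The views.** The views do not depend on the walker, and come in three groups.

- The *walk views* are $\mathrm{Src}$, $\mathrm{Port}$, the four moves and the four tests.
- The *grid views* are $\mathrm{Link}$, $\mathrm{Succ}$, $\mathrm{Last}$ and $\mathrm{Pair}(x,y):=\exists p\ \mathrm{Cell}(p,x,y)$.
- The *hub views* are $\mathrm{End}$ and
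$$
\begin{aligned}
\mathrm{Seg}(u,u',c)&:=\exists x\ \mathrm{In}(u,x)\wedge\mathrm{Out}(x,u')\wedge\mathrm{Spoke}(x,c),\\
\mathrm{Root}(u,x)&:=\exists t\ Z(t)\wedge G(t,u)\wedge\mathrm{Link}(t,x).
\end{aligned}
$$

The walk views preserve $W(t)$. The hub views preserve the path and its hub, but attach them to an unknown element $t'$. The grid views force a grid between $t$ and $t'$, and the walker has to carry $W$ across it.

**Proposition 1.** *$Q$ is monotonically determined over $\mathbf V$ if and only if the walker accepts every $n\ge1$.*

*Proof.* ($\Leftarrow$) Suppose $I\models Q$ and $\mathbf V(I)\subseteq\mathbf V(I')$. By rules (6)–(8), there are $n\ge1$ and elements of $I$, not necessarily distinct, such that $W(t)$ is derived and
$$
Z(t),\quad G(t,u_1),\quad \mathrm{End}(u_{n+1}),\quad
\mathrm{In}(u_i,x_i),\ \mathrm{Out}(x_i,u_{i+1}),\ \mathrm{Spoke}(x_i,c)\ \ (i\in[n]).
\tag{$*$}
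$$

In rules (1)–(5), the extensional part of each body is a walk view, and its answer variables include all variables of the intensional atoms. By induction on derivations, $W(t)$ is also derived in $I'$.

The fact $\mathrm{Root}(u_1,x_1)$ holds in $I$, hence in $I'$. So $I'$ has an element $t'$ with $Z(t')$, $G(t',u_1)$ and $\mathrm{Link}(t',x_1)$.

The grid views show that $I'$ satisfies $\mathrm{Link}(t,x_1)$, $\mathrm{Last}(x_n)$ and all $\mathrm{Succ}(x_i,x_{i+1})$. All $\mathrm{Pair}(x_i,x_j)$ hold in $I$ through the hub $c$, so $I'$ has elements $p_{ij}$ with $\mathrm{Cell}(p_{ij},x_i,x_j)$. In particular, $\mathrm{Port}(t,p_{11})$ and $\mathrm{Port}(t',p_{11})$ hold in $I'$. Rules (2)–(4) now derive $P_s(p_{ij})$ for every reachable configuration $(s,i,j)$. Since the walker accepts $n$, rule (5) derives $W(t')$.

Finally, $\mathrm{End}(u_{n+1})$ and all $\mathrm{Seg}(u_i,u_{i+1},c)$ hold in $I'$. The witnesses $x_i'$ for the latter give a copy of $(*)$ in $I'$, with $t'$ and $x_i'$ in place of $t$ and $x_i$. Hence $I'\models Q$.

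($\Rightarrow$) Suppose the walker does not accept $n$. Let $I$ consist of $\mathrm{Src}(t)$ and the facts $(*)$ on distinct elements, with $\mathrm{Spoke}(x_i,c)$ realized by $A(x_i,p_i)$, $B(p_i,c)$, $C(c,x_i)$. Then $I\models Q$.

Let $I'$ be the union of three parts.

- $I_1$ is a copy of $I$ without $Z(t)$. The elements $t,p_1,\dots,p_n$ keep their names, and all others are fresh.
- $I_2$ is a copy of $I$ without $\mathrm{Src}(t)$. The elements $c,u_1,\dots,u_{n+1}$ keep their names, and all others are fresh. Write $t'$ and $p_1'$ for the copies of $t$ and $p_1$.
- $I_3$ uses $t,t',x_1,\dots,x_n$ and fresh elements $v_i,p_{ij},c_{ij}$. Its facts are $G(t,v_1)$, $G(t',v_1)$, $\mathrm{End}(v_{n+1})$ and, for $i,j\in[n]$,
$$\mathrm{In}(v_i,x_i),\quad \mathrm{Out}(x_i,v_{i+1}),\quad A(x_i,p_{ij}),\quad B(p_{ij},c_{ij}),\quad C(c_{ij},x_j).$$

We check that $\mathbf V(I)\subseteq\mathbf V(I')$. The walk-view facts of $I$ mention only $t$ and the $p_i$, and do not depend on $Z$, so they hold in $I_1$. The $\mathrm{End}$ and $\mathrm{Seg}$ facts mention only $c$ and the $u_i$, and hold in $I_2$. The grid-view facts hold in $I_3$. The only remaining fact is $\mathrm{Root}(u_1,x_1)$, which is witnessed by $t'$.

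To see that $I'\not\models Q$, interpret the intensional predicates by
$$
W=\{t\},\qquad P_s=\{p_1,\dots,p_n\}\cup\{p_{ij}:(s,i,j)\text{ is reachable from }(s_0,1,1)\},
$$
with $F$ and $\mathrm{Goal}$ empty. We verify that all rules hold.

The three parts meet only in $t$ and $t'$. These occur only in unary facts and as first arguments of $G$. Thus a move never leaves its part. In $I_1$ the cells are the $p_i$, and in $I_3$ the moves and tests are exactly those of the square $[n]^2$. So (3) and (4) hold.

The relation $\mathrm{Port}$ consists of $(t,p_1)$, $(t,p_{11})$, $(t',p_{11})$ and $(t',p_1')$. So (2) holds. Rule (5) holds because $p_1'$ is in no $P_s$, and $p_{11}\notin P_{s_f}$ by the choice of $n$. Rule (1) holds because $\mathrm{Src}=\{t\}$. Rule (6) never applies because $Z=\{t'\}$, and (7) and (8) hold vacuously.

Hence $\mathrm{Goal}$ is not derived, and $(I,I')$ is a counterexample. ∎

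Theorem 2 follows from Lemma 4 and Proposition 1.

## 6 Non-rewritability

This section concerns two settings:

- **(A)** an MDL query and UCQ views;
- **(B)** an FGDL query and a collection of FGDL and CQ views.

We show that view images in either setting can encode arbitrary constraint systems.

**Systems and refutation schemes.** Let $\Gamma$ be the group of the eight vectors of even weight in $\mathbb F_2^4$. A *system* of size $n$ is a family $\psi=(\psi_{ij})_{i,j\in[n]}$ of subsets of $\Gamma^2$. A *partial solution* is a map $f$ from a subset of $[n]$ to $\Gamma$ with $(f(i),f(j))\in\psi_{ij}$ for all $i,j$ in its domain. A *solution* is a total one. Satisfiability of systems is NP-complete, as it includes 3-colourability.

A *refutation scheme* is a polynomial-time map sending each nonempty binary word $w$ to an unsatisfiable system $\psi^w$ of size $|w|$.

Let $D_w$ be the instance on $[|w|]$ with the natural relations $\mathrm{Succ},\mathrm{First},\mathrm{Last}$, and unary relations $B_0,B_1$ for the letters of $w$. From now on these are base relations.

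**Fact 2** ([18]; see also [10])**.** *If a polynomial-time function assigns to each nonempty word $w$ a relation of fixed arity on $[|w|]$, then some Datalog query returns that relation on $D_w$ for every $w$.*

The usual statement allows negated input relations. They are not needed here, since the complements of the relations of $D_w$ are definable in Datalog.

For a system $\psi$ of size $n$, call the elements of $[n]$ *positions* and those of $Y=[n]\times\Gamma$ *values*. The *frame* consists of $\mathrm{Succ},\mathrm{First},\mathrm{Last}$ on the positions and all facts $\mathrm{Val}(i,(i,\gamma))$. Put
$$E_\psi=\{((i,\gamma),(j,\gamma')):(\gamma,\gamma')\in\psi_{ij}\}.$$

**Proposition 2.** *For every refutation scheme and each of the settings (A) and (B), there is a query $Q$ monotonically determined over views $\mathbf V$, and a polynomial-time map $\psi\mapsto J_\psi$, such that*

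- *$J_\psi$ is a yes-image if $\psi$ is satisfiable;*
- *$J_\psi$ is a no-image if $\psi=\psi^w$ for some $w$.*

*Apart from the frame, each relation of $J_\psi$ has one of the forms $\emptyset$, $[n]^r$, $Y$, $E_\psi$, $[n]\times E_\psi$, and the form does not depend on $\psi$.*

*Proof.* By Fact 2, there is a program $\Pi$ with binary predicates $X_{\gamma\gamma'}$ such that $\Pi$ derives $X_{\gamma\gamma'}(i,j)$ on $D_w$ exactly when $(\gamma,\gamma')\notin\psi^w_{ij}$. We may assume that its intensional predicates have arities between $1$ and $d$.

In both settings the query is $Q=\mathrm{Gen}\vee\mathrm{Bad}$. The views include the Boolean query $\mathrm{Bad}$ and atomic views for the four frame relations. Consequently, in any counterexample $(I,I')$, we have $I\models\mathrm{Gen}$ while $I'$ satisfies neither disjunct.

*Setting (A).* The base schema has the frame relations, unary relations $B_0,B_1,C$ and $T_\gamma$ for $\gamma\in\Gamma$, and a binary relation $G$. For every intensional predicate $R$ of $\Pi$, it also has two base relations $R$ and $\bar R$. Put
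$$\mathrm{Pos}(a):=\exists v\ \mathrm{Val}(a,v),\qquad \mathrm{Has}(a):=\exists v\ \mathrm{Val}(a,v)\wedge C(v).$$

The MDL query $\mathrm{Gen}$ asks for a $\mathrm{Succ}$-walk from $\mathrm{First}$ to $\mathrm{Last}$ whose elements all satisfy $\mathrm{Has}$. The UCQ $\mathrm{Bad}$ has a disjunct $\varphi\wedge\bar R(\bar x)$ for every rule $R(\bar x)\leftarrow\varphi$ of $\Pi$. For all $\gamma,\gamma'$ it also has the disjunct
$$
X_{\gamma\gamma'}(a,a')\wedge\mathrm{Val}(a,v)\wedge\mathrm{Val}(a',v')\wedge G(v,v')\wedge T_\gamma(v)\wedge T_{\gamma'}(v').\tag{$\dagger$}
$$
All variables of $\mathrm{Bad}$ are existentially quantified.

The remaining views are as follows. Here $R$ ranges over the intensional predicates of $\Pi$ and over $B_1$, with $\bar B_1=B_0$.
$$
\begin{aligned}
V_R(a,\bar x):={}&\big(\mathrm{Has}(a)\wedge\textstyle\bigwedge_l\mathrm{Has}(x_l)\big)\vee\big(\mathrm{Pos}(a)\wedge R(\bar x)\big)\vee\big(\mathrm{Pos}(a)\wedge\bar R(\bar x)\big),\\
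V_E(a,v,v'):={}&\big(\mathrm{Has}(a)\wedge C(v)\wedge C(v')\big)\vee\big(\mathrm{Has}(a)\wedge G(v,v')\big)\\
&\vee\textstyle\bigvee_{\gamma,\gamma'}\big(\mathrm{Pos}(a)\wedge G(v,v')\wedge T_\gamma(v)\wedge T_{\gamma'}(v')\big).
\end{aligned}
$$

Suppose $(I,I')$ is a counterexample. Let $a_1,\dots,a_n$ witness $\mathrm{Gen}$ in $I$, with $\mathrm{Val}(a_i,v_i)$ and $C(v_i)$. The walk and these $\mathrm{Val}$ facts are also in $I'$. Since $\mathrm{Gen}$ fails there, some $a$ on the walk fails $\mathrm{Has}$ in $I'$.

The image $\mathbf V(I)$ contains $V_R(a,\bar x)$ for every tuple $\bar x$ from the walk, and it contains every $V_E(a,v_i,v_j)$. In $I'$ these facts must come from disjuncts without $\mathrm{Has}(a)$. Thus, in $I'$:

- every tuple from the walk is in $R$ or in $\bar R$;
- every $G(v_i,v_j)$ holds;
- every $v_i$ satisfies $T_{f(i)}$ for some $f(i)\in\Gamma$.

By the first item, there is a word $w$ such that $i\mapsto a_i$ is a homomorphism $D_w\to I'$. This map also sends every fact derived by $\Pi$ on $D_w$ into $I'$. Indeed, by induction the image of the rule body holds. Since $\mathrm{Bad}$ fails, the image of the head is not in $\bar R$, so it is in $R$.

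As $\psi^w$ is unsatisfiable, $\Pi$ derives $X_{f(i)f(j)}(i,j)$ for some $i,j$. Then $(\dagger)$ holds in $I'$, a contradiction. So $Q$ is monotonically determined.

Let $J_\psi$ be the frame with $V_E=[n]\times E_\psi$, every $V_R$ full on $[n]$, and $\mathrm{Bad}$ false. To realize it, start with the frame and $G=E_\psi$.

- If $f$ solves $\psi$, add $C=\{(i,f(i)):i\in[n]\}$. Then $\mathrm{Gen}$ holds, and $\mathrm{Bad}$ fails because all $\bar R$ and $T_\gamma$ are empty. Since $C^2\subseteq E_\psi$, the view image is $J_\psi$.
- If $\psi=\psi^w$, add instead $D_w$ and all facts $T_\gamma((i,\gamma))$. Interpret each $R$ by its value in the least fixpoint of $\Pi$ on $D_w$, and $\bar R$ by its complement over $[n]$. Then $\mathrm{Gen}$ fails because $C$ is empty. No rule is violated, and $(\dagger)$ fails by the definition of $E_\psi$. The view image is again $J_\psi$.

*Setting (B).* The base schema has the frame relations, unary relations $B_0,B_1,Z,T_\gamma$, and binary relations $A_1,\dots,A_d,C_1,C_2$. For $r\le d$, put
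$$
\begin{aligned}
\mathrm{Cell}(c,x_1,\dots,x_r)&:=A_1(x_1,c)\wedge\dots\wedge A_r(x_r,c),\\
\mathrm{Tuple}(x_1,\dots,x_d)&:=\exists c\ \mathrm{Cell}(c,x_1,\dots,x_d),\\
\mathrm{Pair}(v,v')&:=\exists c\ C_1(v,c)\wedge C_2(v',c),\\
\mathrm{Spoke}(a,c)&:=Z(c)\wedge\textstyle\bigwedge_{l\le d}A_l(a,c)\wedge\exists v\,\big(\mathrm{Val}(a,v)\wedge C_1(v,c)\wedge C_2(v,c)\big).
\end{aligned}
$$

Let $\mathrm{Gen}$ be the FGDL query of Example 1 with $\mathrm{Spoke}$ in place of $A$.

Turn $\Pi$ into a monadic program $\Pi'$ by storing intensional facts on cells. Replace each intensional body atom $R(\bar y)$ by $R'(c'),\mathrm{Cell}(c',\bar y)$, with $c'$ fresh. Replace each head $R(\bar x)$ by $R'(c)$, adding $\mathrm{Cell}(c,\bar x)$ to the body. The MDL query $\mathrm{Bad}$ consists of $\Pi'$ and goal rules with bodies $(\dagger)$, translated in the same way and with $\mathrm{Pair}$ in place of $G$.

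The remaining views are the CQs $\mathrm{Tuple}$ and $\mathrm{Pair}$, and the FGDL queries
$$
\begin{aligned}
\mathrm{Bit}(a)&:=B_0(a)\vee B_1(a)\vee\big(\mathrm{Gen}\wedge\exists v\ \mathrm{Val}(a,v)\big),\\
\mathrm{Lab}(v)&:=\textstyle\bigvee_\gamma T_\gamma(v)\vee\big(\mathrm{Gen}\wedge\exists a\ \mathrm{Val}(a,v)\big).
\end{aligned}
$$

Suppose $(I,I')$ is a counterexample. Let $a_1,\dots,a_n$ and $v_1,\dots,v_n$ be the walk and the values witnessing $\mathrm{Gen}$ in $I$. The walk and the facts $\mathrm{Val}(a_i,v_i)$ are in $I'$. Because of the hub in $I$, every $d$-tuple from the walk has a cell in $I'$, and all $\mathrm{Pair}(v_i,v_j)$ hold there. Also, all $\mathrm{Bit}(a_i)$ and $\mathrm{Lab}(v_i)$ hold in $I'$, where $\mathrm{Gen}$ fails.

We therefore obtain a word $w$ and labels $f(i)$ as before. By induction, if $\Pi$ derives $R(i_1,\dots,i_r)$ on $D_w$, then $\Pi'$ derives $R'(c)$ in $I'$ for every $c$ with $\mathrm{Cell}(c,a_{i_1},\dots,a_{i_r})$. Since $f$ does not solve $\psi^w$, the query $\mathrm{Bad}$ holds in $I'$, a contradiction.

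Let $J_\psi$ be the frame with $\mathrm{Tuple}=[n]^d$, $\mathrm{Pair}=E_\psi$, $\mathrm{Bit}=[n]$, $\mathrm{Lab}=Y$ and $\mathrm{Bad}$ false. To realize it, start with the frame and a separate fresh witness for each $\mathrm{Tuple}$ fact and each $\mathrm{Pair}$ fact.

- If $f$ solves $\psi$, add a fresh hub $c$ with $Z(c)$ and all facts $A_l(i,c)$, $C_1((i,f(i)),c)$, $C_2((i,f(i)),c)$. Then $\mathrm{Gen}$ holds. The hub creates no new $\mathrm{Tuple}$ or $\mathrm{Pair}$ fact, and $\mathrm{Bad}$ fails because the $T_\gamma$ are empty.
- If $\psi=\psi^w$, add instead $D_w$ and all facts $T_\gamma((i,\gamma))$. Then $\mathrm{Gen}$ fails because $Z$ is empty. Each cell has unique coordinates, so $\Pi'$ simulates $\Pi$ exactly, and $\mathrm{Bad}$ fails by the definition of $E_\psi$.

In both cases the view image is $J_\psi$. ∎

**Pebble games.** The logic $C^k_{\infty\omega}$ is infinitary logic with counting quantifiers and $k$ variables, and $C^\omega_{\infty\omega}$ is the union over all $k$. On finite structures it contains stratified Datalog and fixpoint logic with counting [17].

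In each round of the *bijective $k$-pebble game* on two structures, Spoiler lifts one of $k$ pairs of pebbles. Duplicator gives a bijection between the domains, and Spoiler places the pair on an element and its image. Duplicator wins if the pebbles always define a partial isomorphism.

**Fact 3** [13]**.** *If Duplicator wins this game on two finite structures, they satisfy the same sentences of $C^k_{\infty\omega}$.*

**Theorem 3.** *In each of the settings (A) and (B), there is a query that is monotonically determined over the views but has no rewriting in $C^\omega_{\infty\omega}$. In particular, it has none in Datalog or stratified Datalog.*

*Proof.* We use the parity construction [2, 6]. Identify $[m^2]$ with the $m\times m$ grid, and read the four bits of a vector in $\Gamma$ as pointing in the four directions. Impose these equations:

- adjacent positions agree on the bits pointing at each other;
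- all bits pointing out of the grid are $0$, except one at the corner $(1,1)$, which is $1$.

Let $\tau_{ij}$ consist of the pairs satisfying the boundary equations at $i$ and $j$ and, if these positions are adjacent, the equation between them. Define $\tau^0$ in the same way with the exceptional $1$ replaced by $0$.

The zero map solves $\tau^0$. The system $\tau$ has no solution: the sum of all bits would be $0$ because the weights are even, and $1$ because the inner bits cancel in pairs.

Let $\psi^w=\tau$ when $|w|=m^2$. For other lengths, let all constraints of $\psi^w$ be empty. Proposition 2 gives $Q$ and $\mathbf V$ for which, for every $m$, $J_{\tau^0}$ is a yes-image and $J_\tau$ is a no-image. It suffices to show that Duplicator wins the $k$-pebble game on them when $k<m$.

For a walk $P$ in the grid from $(1,1)$ to $z$, define $f_P:[m^2]\to\mathbb F_2^4$ as follows. An inner bit is $1$ when $P$ traverses the corresponding edge an odd number of times, and the outward bits are as prescribed in $\tau$. Then $f_P$ satisfies all the equations, and has even weight everywhere except at $z$.

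A *cross* is the union of a row and a column. Let $\mathcal H$ consist of the restrictions of maps $f_P$ to sets $S$ of size at most $k$ that avoid some cross containing the end of $P$. This is a nonempty family of partial solutions of $\tau$, closed under restriction.

If $|S|<k$, such a restriction extends within $\mathcal H$ to $S\cup\{i\}$, for any $i$. Indeed, some cross avoids $S\cup\{i\}$, since $k<m$. Prolong $P$ inside the old cross until it meets the new one. This does not change $f_P$ on $S$.

Duplicator maintains $f\in\mathcal H$, defined on the positions whose values are pebbled. When Spoiler lifts a pair, she restricts $f$ accordingly and chooses for every $i$ an extension $f_i\in\mathcal H$ defined at $i$. She plays the bijection that fixes positions and sends $(i,\gamma)$ to $(i,\gamma+f_i(i))$. If Spoiler chooses a value at $i$, she continues with $f_i$.

The frame and the relations $[m^2]^r$ and $Y$ are clearly preserved. Since $(f(i),f(j))\in\tau_{ij}$, linearity gives
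$$(\gamma,\gamma')\in\tau^0_{ij}\iff(\gamma+f(i),\gamma'+f(j))\in\tau_{ij}.$$
So the other relations are preserved as well, and Duplicator wins. ∎

**Complexity of separators.** A disjoint pair of NP sets is *P-separable* if some set in P contains the first and avoids the second. If all such pairs are P-separable, then $\mathrm P=\mathrm{NP}\cap\mathrm{coNP}$.

**Theorem 4.** *Let $L_1,L_0$ be disjoint NP sets. In each of the settings (A) and (B), there is a query monotonically determined over the views, and a polynomial-time map sending $L_1$ to yes-images and $L_0$ to no-images.*

*Moreover, all monotonically determined queries in setting (A) have polynomial-time separators if and only if all disjoint NP pairs are P-separable.*

*Proof.* Let $x\mapsto\varphi_x$ reduce $L_1$ to satisfiability of systems. Add unconstrained positions so that a word of length equal to the size of $\varphi_x$ can encode $x$ together with any witness for $x\in L_0$.

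If $w$ is such an encoding, with a valid witness and of that length, put $\psi^w=\varphi_x$. Otherwise let all constraints of $\psi^w$ be empty. Since $L_1$ and $L_0$ are disjoint, this is a refutation scheme. Proposition 2 gives the required map $x\mapsto J_{\varphi_x}$, and with it the "only if" direction.

The converse follows from an observation in [5]. Over UCQ views, keeping one witness for each view fact gives a subinstance of linear size with the same view image. By determinacy it has the same answer to $Q$. Hence the yes-images and the no-images form a disjoint NP pair. ∎

For Datalog queries over Datalog views, no computable time bound suffices for separators [5]. Guarding the query changes this.

**Theorem 5.** *Every FGDL query that is monotonically determined over Datalog views has a separator in coNP. There is an MDL query, monotonically determined over Datalog views, all of whose separators are coNP-hard.*

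*Proof.* *Upper bound.* We compute certain answers, as in [1], using witnesses of bounded size.

Fix a tuple $\bar a$. Call finite instances $H,H'$ containing $\bar a$ *equivalent* if $Q$ has the same value on $H\cup M$ and $H'\cup M$, for every finite $M$ that shares with them only elements of $\bar a$.

Every fact derived by an FGDL program is nullary, unary, or a projection of an extensional fact. So $Q$ is definable in monadic second-order logic with quantification over sets of elements and sets of facts. Courcelle's recognizability theorem [9] says that, for any such property, this equivalence has finitely many classes.

For each view $V$ and each equality pattern of $\bar a$, choose a representative satisfying $V(\bar a)$ from every class that has one. On input $J$, universally choose a representative for each fact $V(\bar a)$ of $J$, with fresh elements outside $\bar a$. Accept if the union satisfies $Q$. This is a coNP procedure.

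Let $J=\mathbf V(I)$. The view image of every such union contains $J$. So if $I\models Q$, the procedure accepts by monotonic determinacy.

If $I\not\models Q$, take for each fact $V(\bar a)$ of $J$ a copy of $I$ with fresh elements outside $\bar a$. The union of these copies maps homomorphically to $I$, so it fails $Q$. Replacing the copies by their representatives, one at a time, gives a rejecting choice.

*Lower bound.* We use padding, as in the separator lower bound of [5]. Suppose $w$ encodes a graph on $[m]$ followed by $3^m$ zeros, and this graph is not 3-colourable. Then let $g(w)$ be its edge relation. For every other word, let $g(w)=\{(1,1)\}$. The function $g$ is computable in polynomial time, and $g(w)$ is never 3-colourable. By Fact 2, a Datalog query $\mathrm{Dec}(x,y)$ computes $g(w)$ on $D_w$.

Let $\mathrm{Word}$ be the MDL query asking for a $\mathrm{Succ}$-walk from $\mathrm{First}$ to $\mathrm{Last}$ whose elements are all in $B_0\cup B_1$. Let $\mathrm{Clash}$ say that some element lies in two of the unary relations $R_1,R_2,R_3$. Put $Q=\mathrm{Word}\vee\mathrm{Clash}$. The views are $\mathrm{Clash}$ and
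$$
V(x,y):=\big(\mathrm{Dec}(x,y)\wedge\mathrm{Word}\big)\vee\bigvee_{i\ne j}\big(G(x,y)\wedge R_i(x)\wedge R_j(y)\big).
$$

Suppose $(I,I')$ is a counterexample. Since $I'\not\models Q$, the graph $V(I')$ is 3-colourable. The view $\mathrm{Clash}$ fails in $I'$, hence in $I$, so some $D_w$ maps homomorphically to $I$. This map sends $g(w)$ into $V(I)\subseteq V(I')$, a contradiction. Hence $Q$ is monotonically determined.

Given a graph, let $J$ interpret $V$ by its edges, with $\mathrm{Clash}$ false. If the graph is 3-colourable, $J$ is the image of the graph with a proper colouring, and so is a no-image. Otherwise $J$ is the image of $D_w$ for the padded encoding $w$, and so is a yes-image. Every separator therefore decides non-3-colourability. ∎

## 7 Conclusion

The cells left open in the two tables of [5] are now filled, and the two questions singled out in its conclusion are answered. CQ views and FGDL views each behave well for rewritability, but their combination does not once the query is frontier-guarded. For decidability over CQ views, a single guarded binary predicate in the query separates a 2ExpTime-complete problem from an undecidable one.

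We have not determined the exact complexity of separators in setting (B). Theorems 4 and 5 place it between separating disjoint NP pairs and coNP. The views representing moves in Theorem 2 are cyclic, and we do not know whether acyclic CQ views restore decidability.
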